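# Robust Shortest Path Planning with Imperfect State Information in Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study robust shortest path problems in which the current node is only partially observed and the arc lengths have arbitrary sign. The optimal cost of such a problem is not computable. We show that for any $\delta>0$ one can compute, in exponential time, a number lying between the optimal cost and the optimal cost with $\delta$ added to every arc length. The same time bound holds for approximating the minimax average cost, that is, the value of a mean-payoff game with partial observation. Both tasks are EXPTIME-hard, so they have the same complexity as deciding whether the destination can be reached at all. Good policies may need a doubly exponential number of stages, which puts the bound out of reach of value iteration. The proof combines a comparison theorem for dynamic programming mappings at different scales with a randomized floating-point representation of the information state.

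## 1. Introduction

In a robust shortest path problem (RSP for short), a controller seeks to reach a destination at least worst-case cost, while an opponent selects each successor node from a set that depends on the control. Bertsekas [Ber16] developed the dynamic programming (DP) theory of this problem for a controller who sees the current node. In applications such as pursuit-evasion the node is often known only through observations, and [Ber16] leaves the approximate solution of such problems for further research. Here we determine its complexity.

### *Relations with Other Problems and Literature Review*

The classical treatment of imperfect information replaces the node by the set of nodes consistent with the observations [Wit66], [BeR73]. This settles reachability, which is EXPTIME-complete [Rei84], [CDH07]. It also suffices when the incurred lengths are observed. When they are hidden, the controller must in addition track the worst accumulated length for each possible node, and the state space becomes infinite. Approximations of such information states are studied in [DVM22] and [DFV23] for finite horizon and discounted problems.

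Without discounting, exact solution is impossible. This follows for RSP from Krob's theorem [Kro94], and was shown for average cost in [DDG10] and [HPP13]. Decidable subclasses and modified objectives are given in [HPP13] and [HPR15]. For the stochastic counterpart of the average cost problem, even approximation is undecidable [MHC03].

The closest earlier work concerns problems with no observations. Colcombet and Daviaud [CoD16] gave an approximate comparison algorithm for distance automata. Daviaud, Guillon, and Merlet [DGM17] used it to approximate the joint spectral radius of max-plus matrices in exponential space. Our results allow observations and need only exponential time, which also improves that bound.

Several of our tools have known origins. Section 3 uses doubling of variables from viscosity solution theory and homogenization [CIL92], [CaI01], and an induction over strata in the spirit of [BaC24]. Section 4 uses ordinal progress measures (cf. [Ohl23]) and Dickson's lemma, which was applied to these games in [DDG10]. The rounding in Section 5 draws on approximate counting [Mor78] and Markov chain approximation [KuD92]. The last step of our algorithm calls the recent polynomial-time method for sup-norm contractions [Ope26], [Fea26].

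### *Problem Formulation and Main Results*

We are given nodes $X=\{1,\ldots,n\}$, a destination $t$, finite sets $U$ of controls and $Z$ of observations, and a nonempty initial set $S_0\subset X$. When control $u$ is applied at node $i$, the opponent picks $(j,z)$ from a nonempty set $Y(i,u)\subset (X\cup\{t\})\times Z$. The node becomes $j$, an integer length $g(i,u,j)\in[-W,W]$ is incurred, where $W\ge1$, and the controller sees only $z$. We assume that arrival at $t$ is signalled by a special observation. This entails no loss, since later controls are irrelevant.

A *policy* maps observation histories to controls. It is *proper* if every path it allows from $S_0$ reaches $t$. By König's lemma these paths then have a bounded number of arcs. Let $\hat J$ be the infimum, over proper policies, of the largest path length, with $\hat J=\infty$ if there is no proper policy.

Following the perturbation approach of [Ber16], let $\hat J_\delta$ be the same quantity with $\delta$ added to each arc length. Then $\hat J_\delta\downarrow\hat J$ as $\delta\downarrow0$. In the next two propositions $1/\delta$ is a positive integer, and all numbers are given in binary.

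**Proposition 1.1:** A number $v\in[-\infty,\infty]$ with $\hat J\le v\le \hat J_\delta$ can be computed in time
$$\mathrm{poly}(\text{input size})\cdot(2n)^{O(n^3)}\,(W/\delta)^{O(n^2)}.\tag{1.1}$$

For a graph without a destination, the *optimal average cost* is
$$\lambda^*=\inf_{\text{policies}}\ \sup_{\text{paths from }S_0}\ \limsup_{N\to\infty}\frac1N\sum_{k=0}^{N-1}g(i_k,u_k,i_{k+1}).$$

**Proposition 1.2:** An interval of length $2\delta$ containing $\lambda^*$ can be computed in time (1.1).

Both tasks are EXPTIME-hard, already for $\delta=1/3$ and lengths in $\{0,1\}$.

Section 2 sets up an abstract model, and Section 3 proves a scaling theorem for it. Section 4 deduces a doubly exponential bound on the number of stages that matter, and shows that this order is needed. Section 5 compresses these stages into a stochastic game of exponential size, and gives the hardness results.

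## 2. Minimax Formulation

We write $\|\cdot\|$ for the sup-norm, $B(r)=\{x\in\Re^n\mid\|x\|\le r\}$, and $\phi(x)=\max_ix_i$.

**Definition 2.1:** A *system* has a finite set $Q$ of *modes*, a finite nonempty set of controls at each mode, and a finite nonempty set of *transitions* for each mode and control. A transition $e$ has a next mode $q_e$ and an $n\times n$ matrix $A_e$. The entries of $A_e$ lie in $[-1,1]\cup\{-\infty\}$, and every row has a finite entry.

For a *step size* $\theta\ge0$ and a function $f$ on $Q\times\Re^n$, define
$$(\Phi_e^\theta x)_i=\max_{j:\,A_e(i,j)>-\infty}\big[x_j+\theta A_e(i,j)\big],\qquad (T_\theta f)(q,x)=\min_u\max_e f(q_e,\Phi^\theta_ex).$$
The maps $\Phi^\theta_e$ are nonexpansive, and
$$\|\Phi_e^\theta x-\Phi_e^{\theta'}x\|\le|\theta-\theta'|,\qquad \|\Phi_e^\theta x\|\le\|x\|+\theta,\qquad \Phi_e^{R\theta}(Rx)=R\,\Phi_e^\theta x\quad(R>0).$$
Hence, with $f_R(q,x)=f(q,Rx)/R$,
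$$T_\theta f\le f+\alpha\theta\ \text{ at }(q,Rx)\quad\Longrightarrow\quad T_{\theta/R}f_R\le f_R+\alpha\theta/R\ \text{ at }(q,x).\tag{2.1}$$
Lipschitz constants always refer to the variable $x$.

In a *play*, the controller picks a control and the opponent picks one of its transitions $e$. The state then moves from $(q,x)$ to $(q_e,\Phi_ex)$, where $\Phi_e=\Phi_e^1$. Strategies may depend on all past transitions.

**Definition 2.2:** A *stopping system* has a terminal mode $t$, whose only transition leaves the state unchanged, and satisfies:

(a) From each mode the controller can force arrival at $t$. If there are at most $m$ modes, this takes at most $m$ steps.

(b) For each mode, control, and index $j$, some transition has a finite entry in column $j$.

A strategy is proper if every play arrives at $t$. Let $\tau$ be the arrival time, and let $J_\delta(q,x)$ be the infimum over proper strategies of the worst-case value of $\phi(x_\tau)+\delta\tau$. For each $q$, the function $J_\delta(q,\cdot)$ is either identically $-\infty$, or real-valued and 1-Lipschitz. Concatenating strategies gives $J_\delta\le\delta+T_1J_\delta$ at modes $q\ne t$.

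### *Embedding the RSP Problem*

Take as modes the nonempty sets $S\subset X$ and the terminal set $\{t\}$, so there are $2^n$ modes. For each mode fix a map $\pi_S:X\to S$ that is the identity on $S\cap X$.

The transitions for $(S,u)$ are the observations $z$ that can occur. The next mode $S'$ consists of the successors of $S$ that are consistent with $z$. We set
$$A_e(j,i)=g\big(\pi_S(i),u,\pi_{S'}(j)\big)/2W\quad\text{if }\big(\pi_{S'}(j),z\big)\in Y\big(\pi_S(i),u\big),$$
and $A_e(j,i)=-\infty$ otherwise.

Starting from $x=0$, the number $2Wx_j$ is the largest length of a path that is consistent with the observations and ends at $\pi_S(j)$, where $S$ is the current mode. Condition (b) holds because the sets $Y(i,u)$ are nonempty.

Delete the modes from which arrival cannot be forced, and the controls that may lead to them. If $S_0$ is deleted, then $\hat J=\infty$. Otherwise we have a stopping system, and
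$$\hat J_\delta=2W\,J_{\delta/2W}(S_0,0),\qquad\delta\ge0.\tag{2.2}$$

## 3. Scaling Analysis

The main result of this section says that whatever the controller can maintain with arbitrarily small steps can nearly be maintained with unit steps. The loss does not depend on the small step size.

**Proposition 3.1:** There is an absolute constant $C$ with the following property. For $\delta\in(0,1]$ let
$$\Delta(n,m,\delta)=2^{\lceil m^2(2n)^{Cn^2}\delta^{-(n+2)}\rceil}.$$
Consider a system with at most $m$ modes, and a 1-Lipschitz $f$ with $T_\theta f\le f$ for some $\theta\in(0,1]$. Then for every initial state and every $N$, the controller can guarantee
$$f(q_k,x_k)\le f(q_0,x_0)+\delta k+\Delta(n,m,\delta),\qquad k=0,\ldots,N.$$

The proof occupies the rest of the section and uses two notions.

A *$d$-labelling* assigns to each mode $q$ a surjection $c_q:\{1,\ldots,n\}\to\{1,\ldots,d\}$, such that $c_{q_e}(i)=c_q(j)$ whenever $e$ leaves $q$ and $A_e(i,j)$ is finite. Every system has a 1-labelling. For $s\in\Re^d$ let $s^q_i=s_{c_q(i)}$. The points $(q,s^q)$ are called *diagonal*. We have $\|s^q\|=\|s\|$ and
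$$\Phi_e^\theta(x+s^q)=\Phi_e^\theta x+s^{q_e}.\tag{3.1}$$

Two 1-Lipschitz functions $F,f$ form a *$\delta$-pair* on a set if, for some $\theta\in(0,1]$ and $0\le\alpha\le\beta-\delta$ with $\beta\le1$,
$$T_1F\ge F+\beta,\qquad T_\theta f\le f+\alpha\theta\tag{3.2}$$
throughout that set. We write $D=F-f$.

We will prove the following statement, for a suitable $\rho\ge1$, by downward induction on $d$.

> $\mathcal P(d,\delta,m,\rho)$: There is no system with at most $m$ modes and at least $d$ labels that admits a number $E\ge1$, a mode $q^*$, and a $\delta$-pair on $Q\times B(\rho E)$ with $D\le D(q^*,0)+E$ on $Q\times B(\rho E)$.

For $d=n+1$ it holds vacuously with $\rho=1$. It remains true if $\delta$ or $\rho$ is increased, or if $m$ is decreased.

### *Two Preliminary Facts*

**Proposition 3.2:** Let $\epsilon\in(0,1]$ and $P\ge m(8/\epsilon)^{n+1}$. Let $G_0,\ldots,G_P$ be a monotone sequence of 1-Lipschitz functions from $Q\times B(1)$ to $[-2,2]$, where $|Q|\le m$. Then two consecutive ones differ by at most $\epsilon$ everywhere.

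**Proof:** Take an $\epsilon/4$-net with at most $(8/\epsilon)^n$ points for each mode. A difference above $\epsilon$ changes the sum of the values on the net by more than $\epsilon/2$. The total change of this sum is at most $4m(8/\epsilon)^n$. **Q.E.D.**

**Proposition 3.3:** Let $|Q|\le m$ and $r\ge1$. Suppose $(F,f)$ is a $\delta$-pair on $\{q\mid D(q,0)\ge D(q^*,0)-8mr\}\times B(r)$. By deleting modes, controls, and transitions, we can obtain a system with mode set $Q'\ni q^*$ in which $(F,f)$ is a $\delta$-pair on $Q'\times B(r)$, and
$$F(q,0)\ge F(q^*,0)-4mr,\qquad f(q,0)\le f(q^*,0)+4mr,\qquad q\in Q'.\tag{3.3}$$

**Proof:** At mode $q$, keep a control if all its transitions satisfy $f(q_e,0)\le f(q,0)+4r$. Among its transitions, keep those with $F(q_e,0)\ge F(q,0)-4r$. Let $Q'$ consist of the modes still reachable from $q^*$.

Each of these is reachable in fewer than $m$ steps, which gives (3.3). Hence (3.2) holds on $Q'\times B(r)$ in the original system. By the Lipschitz property, a control attaining $T_\theta f$ at such a point is kept. So is a transition attaining the maximum for $F$ under any kept control. Thus the required sets are nonempty and (3.2) persists. **Q.E.D.**

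### *Moving a Maximum to the Diagonal*

Given $m$ and $\rho$, we put $m'=mn^n$ and $\Gamma=(12m'\rho)^n$. The *rank* of a point $(q,x)$ is the number of distinct pairs $(c_q(i),x_i)$. Under a $d$-labelling it is at least $d$, with equality exactly at the diagonal points.

**Proposition 3.4:** Assume $\mathcal P(l+1,\delta,m',\rho)$, where $0\le l\le n$. Consider a system with at most $m$ modes and a $d$-labelling, $d\le l+1$. Let $F,f$ be 1-Lipschitz, let $r\le\infty$, and suppose $M=\sup_{Q\times B(r)}D$ is finite. Let
$$\Omega=\{(q,x)\in Q\times B(r)\mid D(q,x)\ge M-\Gamma\}.$$
If $\Omega\subset Q\times B(r-\Gamma)$ and $(F,f)$ is a $\delta$-pair on $\Omega$, then $\Omega$ contains a point of rank at most $l$.

**Proof:** Put $E_j=(12m'\rho)^{n-j}$. We show, for $j=n,\ldots,l$, that some point of $Q\times B(r)$ with rank at most $j$ has $D\ge M-E_j$. This is clear for $j=n$.

Let $(q^*,x^*)$ be such a point for some $j>l$. Suppose, for a contradiction, that $D<M-E_{j-1}$ at all points of smaller rank than $j$. Put $r_j=\rho E_j$, so that $E_{j-1}=12m'r_j$.

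The point $(q^*,x^*)$ then has exactly $j$ distinct pairs $(b_1,v_1),\ldots,(b_j,v_j)$. Two values with the same label differ by more than $2r_j+2$. Otherwise, replacing one by the other would lower the rank and decrease $D$ by at most $4r_j+4\le E_{j-1}-E_j$.

We build a local system with at most $m'$ modes. Its modes are the pairs $(q,\gamma)$, where $\gamma:\{1,\ldots,n\}\to\{1,\ldots,j\}$ satisfies $b_{\gamma(i)}=c_q(i)$. Write $v^\gamma=(v_{\gamma(i)})_i$. A transition $e$ leads from $(q,\gamma)$ to $(q_e,\gamma')$, defined as follows. Among the $i'$ with $A_e(i,i')$ finite, take one maximizing $v_{\gamma(i')}$, and let $\gamma'(i)=\gamma(i')$. In row $i$ we retain only the entries whose columns $i'$ satisfy $\gamma(i')=\gamma'(i)$.

Since the values are separated, the resulting maps $\tilde\Phi$ satisfy
$$\Phi_e^\theta(v^\gamma+\xi)=v^{\gamma'}+\tilde\Phi^\theta_e\xi,\qquad \xi\in B(r_j),\ \theta\le1.$$
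Transfer $F$ and $f$ to the local system by evaluating them at $(q,v^\gamma+\xi)$. These points lie in $Q\times B(r)$, because $\|v^\gamma\|\le\|x^*\|\le r-\Gamma$. Thus $D\le D(q^*,x^*)+E_j$ at all of them.

Consider a local mode with $D(q,v^\gamma)\ge D(q^*,x^*)-8m'r_j$. For $\xi\in B(r_j)$ we have
$$D(q,v^\gamma+\xi)\ge M-E_j-8m'r_j-2r_j\ge M-E_{j-1}\ge M-\Gamma.$$
So (3.2) holds at these points. Moreover $\gamma$ is surjective, by our supposition. Prop. 3.3, applied at the local mode representing $(q^*,x^*)$, now gives a $j$-labelled system that contradicts $\mathcal P(l+1,\delta,m',\rho)$. **Q.E.D.**

**Proposition 3.5:** Assume $\mathcal P(d+1,\delta/4,m',\rho)$, and let $r\ge32\Gamma/\delta$ and $0\le r'\le r/2$. In a $d$-labelled system with at most $m$ modes, let $(F,f)$ be a $\delta$-pair on $Q\times B(r)$, with
$$D\le\max_qD(q,0)+\delta r/16\quad\text{on }Q\times B(r).$$
Put $\psi(x)=(\delta/2)\max\{0,\|x\|-r'\}$. Then at some diagonal point of norm at most $r'+r/4$, the function $D-\psi$ is within $2\Gamma$ of its maximum over $Q\times B(r)$.

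**Proof:** Since $\psi(\Phi_e^\theta x)\le\psi(x)+\theta\delta/2$, the functions $F/2$ and $(f+\psi)/2$ form a $\delta/4$-pair. Wherever $D-\psi$ is within $2\Gamma$ of its maximum, we have $\psi\le\delta r/16+2\Gamma\le\delta r/8$. Hence $\|x\|\le r'+r/4\le r-\Gamma$ there. Apply Prop. 3.4 with $l=d$. **Q.E.D.**

### *Functions That Are Linear Along the Diagonal*

The next proposition is the core of the argument. We compare $F$ and $f$ on shrinking balls until their step sizes agree. The obstacle is that $f$ may need arbitrarily many halvings of the radius, while $F$ can afford only a bounded number. We overcome it by finding a range of radii in which $F$ can be reused indefinitely.

**Proposition 3.6:** Assume $\mathcal P(d+1,\delta/4,m',\rho)$, and put
$$\epsilon=\frac\delta{32},\quad N_1=\Big\lceil m\Big(\frac{16}\epsilon\Big)^{n+1}\Big\rceil,\quad N_2=\Big\lceil\frac{10(N_1+1)}\epsilon\Big\rceil,\quad \Lambda=\frac{32m}\epsilon2^{N_1+N_2+1},\quad r^*=\Lambda^m\Gamma.$$
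No $d$-labelled system with at most $m$ modes has 1-Lipschitz functions $F,f$ satisfying the following, where $M=\max_qD(q,0)$:

(i) For some $p\in\Re^d$, both functions increase by $p\cdot s$ when $s^q$ is added to $x$.

(ii) $D\le M+\Gamma$ on $Q\times B(r^*)$.

(iii) $(F,f)$ is a $\delta$-pair on $\{q\mid D(q,0)\ge M-8mr^*\}\times B(r^*)$.

**Proof:** Suppose they exist, and let $D(q^*,0)=M$.

*Step 1: Normalization.* The sets $\{q\mid |F(q,0)-F(q^*,0)|\le4mr^*\Lambda^{-j}\}$, $j=0,\ldots,m$, are nonempty and nested. So those with indices $j$ and $j+1$ coincide for some $j<m$. Apply Prop. 3.3 with radius $r_0=r^*\Lambda^{-j}$, and call the new mode set $Q$. By (3.3) and $D(q,0)\le M$, it lies in the $j$th set, and hence in the next one.

After subtracting constants from $F$ and $f$, we therefore have
$$|F(q,0)|\le h:=4mr_0/\Lambda\quad\text{for all }q,\qquad\min_qf(q,0)=0.$$
Put $r_1=2^{-N_2}r_0$ and $r_2=2^{-N_1-1}r_1$. Then $h=\epsilon r_2/8$ and $\Gamma\le h/4$.

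Let $\bar f(q,x)=f(q,\theta x)/\theta$ and $\sigma_0=r_0/\theta$. By (2.1), $T_1\bar f\le\bar f+\alpha$ on $Q\times B(\sigma_0)$. Recalling the notation $F_r(q,y)=F(q,ry)/r$, we write
$$r\preceq\sigma\quad\text{if}\quad F_r\le\bar f_\sigma+\epsilon\ \text{ on }Q\times B(1).$$
By (ii), $r_0\preceq\sigma_0$.

*Step 2: Halving both radii reduces the error.* We claim that if $r_2\le r\le r_0$, $r\le\sigma\le\sigma_0$, and $r\preceq\sigma$, then
$$F_{r/2}\le\bar f_{\sigma/2}+\epsilon/2\quad\text{on }Q\times B(1).\tag{3.4}$$
Indeed, $F$ and $\bar f_{\sigma/r}$ form a $\delta$-pair on $Q\times B(r)$, with step size $r/\sigma$. Their difference is at most $\epsilon r$ there, and its maximum over the points $(q,0)$ lies in $[-h,h]$. So Prop. 3.5 applies with $r'=r/2$.

By (i), the difference is at most $h$ at every diagonal point. It is therefore at most $h+2\Gamma\le\epsilon r/4$ on $Q\times B(r/2)$, which is (3.4).

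*Step 3: Spreading over a range of radii.* For $r\ge r_2/2$ we have $|F_r|\le2$ on $Q\times B(1)$. Also $F_{\zeta r}(q,y)=F_r(q,\zeta y)/\zeta$. Hence $|F_{\zeta r}-F_r|\le\epsilon/2$ on $Q\times B(1)$ for $\zeta\in[1-\epsilon/10,1]$.

Under the hypotheses of Step 2, it follows that $\zeta r/2\preceq\sigma/2$ for all such $\zeta$. We iterate this $N_2$ times, and note that $(1-\epsilon/10)^{N_2}\le2^{-N_1-1}$. This gives
$$r\preceq\sigma_1\quad\text{for all }r\in[r_2,r_1],\qquad\text{where }\sigma_1=2^{-N_2}\sigma_0\ge r_1.$$

*Step 4: A range that reproduces itself.* On $Q\times B(1)$ let
$$G_i=\sup\{F_r\mid r_2\le r\le2^{-i}r_1\},\qquad i=0,\ldots,N_1.$$
By Prop. 3.2, $G_i\le G_{i+1}+\epsilon/2$ for some $i<N_1$. Put $r_3=2^{-i}r_1$.

Suppose that $r_3\le\sigma\le\sigma_1$ and that $r\preceq\sigma$ for all $r\in[r_2,r_3]$. By (3.4), $G_{i+1}\le\bar f_{\sigma/2}+\epsilon/2$, so $G_i\le\bar f_{\sigma/2}+\epsilon$. Thus $r\preceq\sigma/2$ for the *same* range $r\in[r_2,r_3]$.

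Starting from $\sigma_1$, we halve $\sigma$ until it falls in $[r_3/2,r_3)$. This interval lies in $[r_2,r_3]$, so we obtain $\sigma\preceq\sigma$.

*Step 5: Contradiction.* We now have $F-\bar f\le\epsilon\sigma$ on $Q\times B(\sigma)$, and both functions satisfy their inequalities with step size 1. Start at a point $(q,0)$ with $\bar f(q,0)=0$. At each step use a control attaining $T_1\bar f$, and a transition of that control maximizing $F$. Each step raises $F-\bar f$ by at least $\delta$. After $\lfloor\sigma\rfloor$ steps we are still in $B(\sigma)$, and $F-\bar f\ge\delta\lfloor\sigma\rfloor-h>\epsilon\sigma$. **Q.E.D.**

### *The Induction Step*

**Proposition 3.7:** $\mathcal P(d+1,\delta/80,m',\rho)$ implies $\mathcal P(d,\delta,m,\rho')$, where
$$\log\rho'\le n\log\rho+m^2(C_1/\delta)^{n+2}$$
for an absolute constant $C_1$.

**Proof:** Let $r^*$ be given by Prop. 3.6 with $\delta/20$ in place of $\delta$, and put
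$$b=2000\,mr^*/\delta,\qquad w=16nb/\delta,\qquad\rho'=64w/\delta.$$
This $\rho'$ obeys the stated bound. Since $\rho'\ge\rho$, we need only consider systems with exactly $d$ labels. Suppose that $(F,f)$ violates $\mathcal P(d,\delta,m,\rho')$ on the ball of radius $r=\rho'E$. We will construct functions that contradict Prop. 3.6.

*Step 1: Finding a common slope.* With $|\cdot|$ the Euclidean norm, let
$$f^w(q,x)=\min_{s\in\Re^d}\big[f(q,x-s^q)+|s|^2/2w\big].$$
This function is 1-Lipschitz, and $f-w/2\le f^w\le f$. First-order optimality shows that a minimizer satisfies $\sum_l|s_l|\le w$. By (3.1), $(F,f^w)$ is a $\delta$-pair on $Q\times B(r/2)$.

Since $E+w/2\le\delta r/32$, Prop. 3.5 applies to this pair with radius $r/2$ and $r'=0$. It gives a diagonal point $(\bar q,a^{\bar q})$, with $\|a\|\le r/8$, at which $F-(\delta/2)\|x\|-f^w$ is within $2\Gamma$ of its maximum over $Q\times B(r/2)$. Let $\bar s$ attain the minimum defining $f^w$ at this point. Put $p=\bar s/w$ and
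$$F'(q,y)=F(q,a^q+y)-\tfrac\delta2\|a^q+y\|,\qquad f'(q,y)=f\big(q,(a-\bar s)^q+y\big).$$
These functions satisfy (3.2) on $Q\times B(r/4)$, with $\beta-\delta/2$ in place of $\beta$.

Let $\bar M=F'(\bar q,0)-f'(\bar q,0)$. Using $\bar s+s$ as a candidate in the definition of $f^w$, we obtain
$$F'(q,y)-f'(q,y-s^q)\le\bar M+2\Gamma+p\cdot s+|s|^2/2w,\qquad y\in B(r/4),\ s\in\Re^d.\tag{3.5}$$

*Step 2: Linearization.* For a point $(q,x)$, let $\ell(x)\in\Re^d$ list the largest coordinate of $x$ with each label, and let $\hat x=x-\ell(x)^q$. With $\nu=\delta/8$, define
$$\tilde F(q,x)=\max_{\|s\|\le b}\big[F'(q,\hat x+s^q)-\nu\|\hat x+s^q\|+p\cdot(\ell(x)-s)\big],$$
$$\tilde f(q,x)=\min_{\|s\|\le b}\big[f'(q,\hat x+s^q)+\nu\|\hat x+s^q\|+p\cdot(\ell(x)-s)\big].$$
Both functions are 5-Lipschitz and have property (i) of Prop. 3.6. Their difference $\tilde D$ satisfies $\tilde D(\bar q,0)\ge\bar M$.

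Let $x\in B(r^*)$, and let $s,s'$ attain the maximum and the minimum above. We have $\|\hat x+s^q\|\ge\|s\|$, and likewise for $s'$. Also $|s-s'|^2/2w\le(\nu/2)(\|s\|+\|s'\|)$. So (3.5) yields
$$\tilde D(q,x)\le\bar M+2\Gamma-\tfrac\nu2\big(\|s\|+\|s'\|\big).\tag{3.6}$$

Suppose in addition that $\tilde D(q,0)\ge\bar M-40mr^*$. Then $\tilde D(q,x)\ge\bar M-50mr^*$, and (3.6) gives $\|s\|,\|s'\|\le b/2$. Hence $y=\hat x+s^q$ satisfies $\|y\|\le b-1$.

For any transition $e$, Eq. (3.1) gives $\Phi_ey=\Phi_ex+(s-\ell(x))^{q_e}$, and we have $\|\Phi_ey\|\le b$. Thus $\ell(\Phi_ey)$ is a feasible choice in the definition of $\tilde F(q_e,\Phi_ex)$, so
$$\tilde F(q_e,\Phi_ex)\ge F'(q_e,\Phi_ey)-\nu(\|y\|+1)+p\cdot(\ell(x)-s).$$
Taking the min-max, we get $T_1\tilde F\ge\tilde F+\beta-\delta/2-\nu$ at $(q,x)$. The same argument with $s'$ and step size $\theta$ gives $T_\theta\tilde f\le\tilde f+(\alpha+\nu)\theta$.

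The two rates differ by at least $\delta/4$. Together with (3.6), this shows that $\tilde F/5$ and $\tilde f/5$ satisfy (i)-(iii) of Prop. 3.6 with $\delta/20$, a contradiction. **Q.E.D.**

**Proof of Prop. 3.1:** Apply Prop. 3.7 $n$ times, starting from the vacuous case. The accuracies that occur are at least $\delta/80^n$, and the numbers of modes are at most $mn^{n^2+n}$. We obtain $\mathcal P(1,\delta,m',\rho)$ with a $\rho$ for which $\Gamma\le\Delta(n,m,\delta)$, provided $C$ is large enough.

Define $F^{(0)}=f$ and $F^{(N+1)}=\max\{f,\,T_1F^{(N)}-\delta\}$. Then $F^{(N)}$ is the minimax value of $\max_{k\le N}[f(q_k,x_k)-\delta k]$. It is 1-Lipschitz and nondecreasing in $N$. Since $T_1f\le T_\theta f+1\le f+1$, we have $F^{(N)}\le f+N$.

Wherever $F^{(N)}>f$, we have
$$F^{(N)}=T_1F^{(N-1)}-\delta\le T_1F^{(N)}-\delta.$$
If $\sup(F^{(N)}-f)>\Gamma$, then Prop. 3.4 applies with $d=1$, $l=0$, and $r=\infty$. It produces a point of rank 0, which is impossible. Hence $F^{(N)}\le f+\Gamma$. **Q.E.D.**

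## 4. Scaling and Shortest Path Problems

In the next two propositions we consider a stopping system with at most $m$ modes. We fix $\epsilon\in(0,1]$ and write $\Delta=\Delta(n,m,\epsilon/4)$.

**Proposition 4.1:** Suppose a proper strategy from $(q_0,0)$ guarantees $\phi(x_\tau)\le c$. Then some strategy guarantees $\phi(x_\tau)\le c+\epsilon\tau$ and $\tau\le2^Pk_0+m$, where
$$P=\lceil m(128/\epsilon)^{n+1}\rceil,\qquad k_0=\lceil8(\Delta+m+|c|)/\epsilon\rceil.$$

**Proof:** Let $K\ge m$ bound the arrival time of the given strategy. Let $f(q,x)$ be the minimax value of $\phi(x_\tau)$ over strategies that arrive within $K$ steps. Then $f$ is 1-Lipschitz, $T_1f\le f$, $f(q_0,0)\le c$, and $f(t,\cdot)=\phi$. By Definition 2.2, $\phi-K\le f\le\phi+m$.

On $Q\times B(1)$ define
$$G_i=\inf_{\sigma\ge2^ik_0}\max\{-1,f_\sigma\}.$$
These functions are 1-Lipschitz, take values in $[-1,2]$, and increase to $G_\infty=\phi$.

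Set $i_0=0$. Given $i_j$, let $i_j'\le\infty$ be the largest index with $G_{i'_j}\le G_{i_j}+\epsilon/16$, and put $i_{j+1}=i'_j+1$. By Prop. 3.2, $i'_j=\infty$ for some $j<P$.

Let $k_j=2^jk_0$. We maintain the following invariant at time $k_j$, unless the play has already arrived:
$$k_j\,G_{i_j}(q,x/k_j)\le c+\epsilon k_j/2.\tag{4.1}$$
Note that $\|x\|\le k_j$ at that time, and that $-k_j\le c$. During the first $k_0$ steps we use controls attaining $T_1f$. This keeps $f\le c$, which gives (4.1) for $j=0$ and handles an early arrival.

Suppose (4.1) holds and $i'_j<\infty$. Then there is a $\sigma\ge2^{i'_j}k_0$ such that $R=\sigma/k_j$ satisfies $f_R(q,x)\le c+5\epsilon k_j/8$. We have $R\ge1$ because $i'_j\ge j$. By (2.1) and Prop. 3.1, the controller can guarantee
$$f_R\le c+3\epsilon k_j/4+\epsilon(k-k_j)/4$$
at all times $k\in[k_j,2k_j]$. An arrival at such a time has $\phi=f_R\le c+\epsilon k$. At time $2k_j$ the bound gives (4.1) for $j+1$, since $2\sigma\ge2^{i_{j+1}}k_0$.

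Finally, if $i'_j=\infty$, then $\phi(x)\le c+9\epsilon k_j/16$. We force arrival within $m\le\epsilon k_j/8$ further steps, and end with $\phi\le c+\epsilon k_j$. **Q.E.D.**

The next proposition will let us recognize an optimal cost of $-\infty$.

**Proposition 4.2:** If $J_0(q_0,0)>-\infty$, then $J_\epsilon(q_0,0)\ge-\Delta-1$.

**Proof:** Form a new system on the modes where $J_0$ is finite, with the roles of the players exchanged. A new control selects, for every old control, one of its transitions leading to such a mode. The transitions of the new control are the selected ones.

Since $J_0\le T_1J_0$, such selections exist, and $f=-J_0$ satisfies $T_1f\le f$ in the new system. Apply Prop. 3.1 to $f_R$, where $R=\max\{1,|J_0(q_0,0)|\}$. Against any proper strategy, the original opponent can then guarantee $-\phi(x_\tau)\le1+\epsilon\tau/4+\Delta$. **Q.E.D.**

With perfect information, under the assumptions of [Ber16], value iteration started from $\infty$ terminates after $n$ iterations. The following example shows that here a doubly exponential horizon is unavoidable.

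**Example 4.1:** There are no informative observations, and the controls are $a,b,f$. The nodes are $o,\alpha,\beta,w$, a trap that is never left, and the pairs $(p,i)$, where $p$ is one of the first $j$ primes and $i$ is a residue modulo $p$. Thus $n=O(j^3)$. The initial set consists of $o$ and all $(p,1)$. Arc lengths are zero unless shown.

| Node | $a$ | $b$ | $f$ |
|---|---|---|---|
| $(p,i)$ | stay | $(p,i+1)$ or $\alpha$ | $w$ if $i=0$, else trap |
| $\alpha$ | stay, length $2$ | $\beta$, length $1$ | $w$ |
| $\beta$ | stay, length $-1$ | $t$ | $w$ |
| $w$ | stay, length $-1$ | $t$ | $t$ |
| $o$ | $t$ | $t$ | $t$ |

Let $M\ge2^j$ be the product of the primes. A proper policy uses $b$ at least $M-1$ times before its first $f$. Let $k_l$ be the number of $a$'s between the $l$th and the next $b$. For $l\le M-3$, some path has length $2k_l+1-k_{l+1}$.

Choosing the $k_l$ to grow fast enough, and ending with many $a$'s at $w$, shows that $\hat J=0$ and $\hat J_{1/2}=1/2$. On the other hand, a policy of cost at most $1/2$ must have $k_{l+1}+1\ge2(k_l+1)$. It therefore runs for at least $2^{M-3}-1$ stages.

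### *The Average Cost Problem*

Let $\mathcal S_\lambda$ be the family of nonempty sets $S\subset X$ with the following property: for some policy and some constant $K$, every $N$-arc path from $S$ has length at most $\lambda N+K$, for all $N$. Such a policy keeps the set of consistent nodes in $\mathcal S_\lambda$. Indeed, every path from a later set extends backward to a path from $S$.

**Proposition 4.3:** If $\lambda>\lambda^*$ is rational, then $S_0\in\mathcal S_\lambda$.

**Proof:** Fix a policy with worst-case average cost below $\lambda$. Form the graph whose vertices are the pairs $(h,i)$, where $h$ is a possible observation history and $i$ is a node consistent with it. Give the arcs the lengths $g-\lambda$, scaled to be integers. Along each infinite path the partial sums are bounded above.

Every nonempty induced subgraph has a vertex from which the finite path lengths are bounded above. Otherwise we could concatenate paths of positive length forever. The set of such vertices is closed under the arcs of the subgraph. Assign to each of them the next ordinal $o$, and let $w\ge0$ be the largest length of a finite path from it in the subgraph. Delete these vertices and repeat transfinitely. Every arc $(v,v')$ of the graph then satisfies
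$$o(v')<o(v),\qquad\text{or}\qquad o(v')=o(v)\ \text{ and }\ \text{length}(v,v')+w(v')\le w(v).\tag{4.2}$$

By Dickson's lemma for products of well-orders, each infinite observation sequence has a prefix $h$ and a longer prefix $h'$ with the same consistent set, such that $o(h,i)\le o(h',i)$ and $w(h,i)\le w(h',i)$ for all $i$ in that set. At the first such $h'$, let the policy continue as if the history were $h$.

By König's lemma the new policy uses finitely many histories. Redirecting the arcs in this way preserves (4.2). So all cycles of the resulting finite graph have nonpositive length, and its path lengths are bounded above. **Q.E.D.**

## 5. Computational Methods

Prop. 4.1 leaves us with vectors whose entries are doubly exponential. Their floating-point exponents, however, take only exponentially many values. The difficulty is that unit increments are lost when added to large rounded numbers. We deal with this by rounding at random.

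### 5.1. Rounding the Information State

Assume that all finite matrix entries are multiples of $1/L$, and let $\epsilon\in(0,1]$. Put $\omega=\epsilon/14n^2$, and let $b$ be the least integer with $2^{1-b}\le\omega^2$. Define
$$\mathbb F=\{i2^j/L\mid i,j\text{ integers},\ 0\le i\le2^b,\ j\ge0\}.$$

The *gaps* $d_1,\ldots,d_{n-1}$ of a vector are the differences between consecutive coordinates in decreasing order. To *round* the vector, keep its largest coordinate and its ordering. Then replace each gap $d$, independently, by one of its two neighbors in $\mathbb F$, without changing its mean. For $d$ a multiple of $1/L$, the variance of the change is at most $\omega^2d\cdot\mathrm{dist}(d,\mathbb F)$.

**Proposition 5.1:** Let $x_0=y_0=0$. Let $x_{k+1}=\Phi_{e_k}x_k$, and let $y_{k+1}$ be the rounding of $\Phi_{e_k}y_k$. The transition $e_k$ may depend on the entire past. Then for every stopping time $\tau$ with finite mean,
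$$\mathrm E\,\|x_\tau-y_\tau\|\le\epsilon\,\mathrm E\,\tau.$$

**Proof:** We attach an error $\eta_l$ to each gap $d_l$ of $y$, and keep an account $A\ge0$. All are initially zero. List the coordinates in the decreasing order of $y$. Let $z$ be the vector with the same first coordinate as $y$ and with consecutive differences $d_l+\eta_l$. Between steps we maintain
$$\|x-z\|\le A,\qquad\text{and for each }l,\quad\eta_l=0\ \text{ or }\ \min\{d_l,\,d_l+\eta_l\}>2.\tag{5.1}$$
Define
$$\psi(\eta,d)=\sqrt{\eta^2+\omega^2d^2},\qquad V=A+2\sum_l\psi(\eta_l,d_l),\qquad \Pi=\sum_{l<l'}\min\{d_l,d_{l'}\}.$$
Then $\|x-y\|\le V$. We show that each step increases $V+2\omega\Pi$ by at most $\epsilon$ in conditional mean. A step has three parts.

*Transition.* Apply $\Phi_e$ to $x$, $y$, and $z$, which preserves $\|x-z\|\le A$. The gaps with $\eta_l\ne0$ divide the coordinates into blocks. On each block $z-y$ is constant, and the blocks are more than 2 apart in both $y$ and $z$. So each coordinate of $\Phi_ey$, $\Phi_ez$, and $\Phi_e^0y$ is determined by the highest block on which its row has a finite entry. Higher blocks give larger coordinates.

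Let $\kappa_l$ be the first position, in the sorted list of $y$, of the $l$th largest value of $\Phi_e^0y$. Put $I_l=\{\kappa_l,\ldots,\kappa_{l+1}-1\}$. These sets are disjoint and may be empty. The $l$th gap of $\Phi_ey$ is within 2 of $\sum_{j\in I_l}d_j$, and its error is $\sum_{j\in I_l}\eta_j$.

Shift $\Phi_ez$ so that its first coordinate agrees with that of $\Phi_ey$, and add $\sum_{j<\kappa_1}|\eta_j|$ to $A$. Since $\psi$ is a norm with $\psi(\eta,d)\ge|\eta|$, the total increase in $V$ is at most $4\omega n$.

Let $s_l=\sum_{j\in I_l}d_j-\max_{j\in I_l}d_j$, with $s_l=0$ if $I_l$ is empty. The new $l$th gap is within $s_l+2$ of $\mathbb F$. The minimum of two nonnegative numbers is subadditive in each argument, and the pairs inside $I_l$ contributed at least $s_l$ to $\Pi$. Hence $\Pi$ increases by at most $n^2-\sum_ls_l$.

*Rounding.* A gap $d$ becomes $d+\zeta$, and we change its error to $\eta-\zeta$, so $z$ is unchanged. Since $\mathrm E\zeta=0$, for $d>0$ we have
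$$\mathrm E\,\psi(\eta-\zeta,d+\zeta)\le\sqrt{\psi(\eta,d)^2+2\mathrm E\zeta^2}\le\psi(\eta,d)+\frac{\mathrm E\zeta^2}{\omega d}\le\psi(\eta,d)+\omega(s_l+2).$$
Zero gaps do not change. Thus $V$ increases in mean by at most $2\omega\sum_ls_l+4\omega n$. The mean of $\Pi$ does not increase, by concavity.

*Restoring (5.1).* For each gap that violates the second condition, add $|\eta_l|$ to $A$ and set $\eta_l=0$. Such a gap has $d_l\le2+|\eta_l|$. So $V$ increases by at most $2\omega d_l-|\eta_l|\le4\omega$ for each of them.

The three parts add up to at most $12\omega n+2\omega n^2\le\epsilon$. Optional stopping and Fatou's lemma complete the proof. **Q.E.D.**

### 5.2. The Shortest Path Algorithm

We use the following result of [Ope26], in the form presented in [Fea26], Theorem 4.1.

> Let $G$ map $[0,1]^M$ into itself and be a sup-norm contraction of modulus $1-1/R$. A point $V$ with $\|GV-V\|\le\xi$ can be found with a number of evaluations of $G$, and of further bit operations, that is polynomial in $M$, $\log R$, and $\log(1/\xi)$.

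**Proposition 5.2:** Consider a stopping system with at most $m=2^n$ modes, whose finite entries are multiples of $1/L$ in $[-1/2,1/2]$, where $L\ge2$. For $q_0\ne t$, a number $v$ with
$$J_0(q_0,0)\le v\le J_{1/L}(q_0,0)$$
can be computed in time polynomial in the size of the system and in $(2n)^{n^3}L^{n^2}$.

**Proof:** Put $\epsilon=1/5L$ and $\Delta=\Delta(n,m,\epsilon/4)$. We omit the argument $(q_0,0)$ where no confusion can arise. Let $c=\max\{J_{4\epsilon},-\Delta-3\}$, so that $|c|\le\Delta+m+3$.

Some proper strategy guarantees $\phi(x_\tau)+4\epsilon\tau\le c$, because these quantities are multiples of $\epsilon$. Apply Prop. 4.1 to the system with $4\epsilon$ added to the finite entries of all transitions from nonterminal modes. It gives a strategy $\mu$ with
$$\phi(x_\tau)+3\epsilon\tau\le c,\qquad\tau\le N.$$
Here $N$ is the bound of Prop. 4.1 with $\Delta+m+3$ in place of $|c|$. Put $R=\lceil6N(N+\Delta+2m+3)/\epsilon\rceil$. Then $\log R\le(2n)^{O(n^2)}L^{O(n)}$.

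*The finite game.* The players choose controls and transitions as before, but the state is $(q,y)$, with $y$ rounded after each step. After a step that does not arrive at $t$, the game is *interrupted* with probability $1/R$. It is also interrupted if the sum of the gaps of $y$ exceeds $R$. With $\tau$ now the time of arrival or interruption, the controller pays
$$\phi(y_\tau)+2\epsilon\tau+m\cdot\mathbf 1[\text{interrupted}].$$

Normalize the states by $\phi(y)=0$. The number of nonterminal states is then at most
$$m\,n!\,\big(2^{b+1}\log_2(2LR)\big)^{n}\le(2n)^{O(n^3)}L^{O(n^2)}.$$
The DP mapping of the game is
$$(GV)(q,y)=\min_u\max_e\Big[2\epsilon+\phi(\Phi_ey)+\mathbf 1[q_e\ne t]\Big(\frac mR+\Big(1-\frac1R\Big)\mathrm E\,V(q_e,y^+)\Big)\Big].$$
Here $y^+$ is the rounded and normalized successor, and $V(q_e,y^+)$ is read as $m$ if the gaps of $y^+$ sum to more than $R$.

The mapping $G$ is a contraction of modulus $1-1/R$, and it maps the cube of radius $R(R+2)+m$ into itself. Its fixed point $V^*$ is the value of the game [Sha53]. Each expectation has at most $2^n$ rational terms. After rescaling the cube, the result quoted above gives, within the stated time, a function $\tilde V$ with $\|\tilde V-V^*\|\le\epsilon/4R$.

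*Lower bound on $V^*$.* Suppose $J_\epsilon$ is finite at $(q_0,0)$. Let the opponent follow the exact vector $x_k$, and keep $J_\epsilon(q_k,x_k)+\epsilon k$ nondecreasing. We have $J_\epsilon\le\phi+m$ everywhere, and $J_\epsilon=\phi$ at $t$. So the payment is at least
$$J_\epsilon(q_0,0)+\epsilon\tau-\|x_\tau-y_\tau\|.$$
By Prop. 5.1, $V^*\ge J_\epsilon$ at $(q_0,0)$.

*Upper bound on $V^*$.* Let the controller use $\mu$. The sum of the gaps grows in mean by at most 2 per step. By Markov's inequality, the total probability of an interruption is at most $3N/R$.

The quantity $\phi(x_\tau)+3\epsilon\tau+m\cdot\mathbf 1[\text{interrupted}]$ is at most $c$ on arrival, and at most $N+m$ otherwise. By Prop. 5.1,
$$V^*\le c+(3N/R)(N+m+|c|)\le c+\epsilon/2.$$

*Output.* Let $\tilde v=\tilde V(q_0,0)$, so that $J_\epsilon-\epsilon/2\le\tilde v\le c+\epsilon$.

If $\tilde v<-\Delta-2$, then $J_\epsilon<-\Delta-1$. By Prop. 4.2, $J_0=-\infty$, and we output $-\infty$.

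Otherwise $c>-\Delta-3$, so $c=J_{4\epsilon}$. Every play has at least one step, and therefore
$$J_0\le J_\epsilon-\epsilon\le\tilde v\le J_{4\epsilon}+\epsilon\le J_{5\epsilon}.$$
We output $\tilde v$. **Q.E.D.**

Prop. 1.1 follows from Prop. 5.2 and Eq. (2.2), with $L=2W/\delta$.

The computation also yields a randomized policy. Simulate the finite game with controls that attain the minimum in $G\tilde V$, and after an interruption force arrival within $m$ steps. The expected payment is at most $V^*+\epsilon/2$. By Prop. 5.1, the expected final value of $\phi(x)$ is then at most $\tilde v$, even if the opponent sees all past random choices. Apart from its fixed tables, this policy stores only a state of the finite game, which takes polynomially many bits. By contrast, a deterministic policy in Example 4.1 needs exponentially many bits.

### 5.3. The Average Cost Algorithm

**Proof of Prop. 1.2:** Let $\gamma$ be a multiple of $\delta$ in $[-W,W+2\delta]$. We describe a test for $\gamma$, which maintains a family $\mathcal A$, initially consisting of all nonempty subsets of $X$.

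Form a stopping system on the modes $\mathcal A\cup\{t\}$ as in Section 2, with entries $(g-\gamma)/8W$. Allow only controls all of whose successor sets lie in $\mathcal A$. At each mode add a stopping control, which moves to $t$ and leaves $x$ unchanged. For every $S\in\mathcal A$, compute $v$ by Prop. 5.2 with $L=8W/\delta$, and delete $S$ if $v\ge0$. Repeat until nothing is deleted, and accept if $S_0\in\mathcal A$. This takes at most $4^n$ calls.

Suppose the test accepts. From each $S\in\mathcal A$ there is a policy of bounded duration that ends in $\mathcal A$ and gives every path negative $(g-\gamma)$-length. In particular, it takes at least one step before stopping. Concatenating these policies shows that $\lambda^*\le\gamma$.

Suppose instead that $\lambda^*<\gamma-\delta$, and take a rational $\lambda$ strictly between these numbers. From a set in $\mathcal S_\lambda$, follow its witnessing policy for many steps and then stop. The consistent set stays in $\mathcal S_\lambda$, and the perturbed cost becomes negative. By induction no member of $\mathcal S_\lambda$ is ever deleted, so the test accepts by Prop. 4.3.

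The test rejects $-W$ and accepts $W+2\delta$. Bisection finds a rejected $\gamma$ for which $\gamma+\delta$ is accepted. Then $\lambda^*\in[\gamma-\delta,\gamma+\delta]$. **Q.E.D.**

As a special case, consider the joint spectral radius in [DGM17], the infimum over products of given max-plus matrices of the largest entry divided by the number of factors. The subset construction decides whether it is $-\infty$. If it is not, view the matrices as controls, allow no observations, and take all indices as initial nodes. Send missing transitions to a sink whose arcs have length $-W$. Periodic policies and Prop. 4.3 show that the radius equals $\lambda^*$. It can therefore be approximated in exponential time.

### 5.4. Lower Bounds

Deciding whether a proper policy exists is EXPTIME-complete [Rei84], [CDH07]. An algorithm as in Prop. 1.1 decides this question, since $v<\infty$ exactly when there is one.

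For Prop. 1.2, make $t$ an ordinary node with a loop of length 0, and give all other arcs length 1. Then $\lambda^*$ is 0 if a proper policy exists, and 1 otherwise. Hence both tasks are EXPTIME-hard with $\delta=1/3$.

The perturbation cannot be removed. For a max-plus automaton with integer weights and all states initial and final, it is undecidable whether some word gives negative weight to all its runs ([Kro94], [DGM17]). Take the letters as controls, with no observations, and send missing transitions to a sink. Add a waiting control, of length $-1$ at the sink and 0 elsewhere, and a control that moves to $t$ at length 0. Then $\hat J<0$ exactly when such a word exists.

## 6. Concluding Remarks and Further Research

We have shown that, up to an arbitrarily small perturbation of the arc lengths, minimax planning with imperfect state information has the same complexity as the underlying reachability problem. For a fixed number of nodes, the running time is polynomial in the input size and $W/\delta$.

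The contraction algorithm of [Ope26] is used only to solve the finite game of Section 5.2. Without it, one can guess and verify an approximate fixed point, which places the associated gap problems in NEXPTIME $\cap$ coNEXPTIME.

The exponents in (1.1) are large, and we make no claim of practical efficiency. Example 4.1 shows that the horizon must be doubly exponential in a power of $n$, but we do not know its exact dependence on $\delta$. We have also not treated the average cost defined with $\liminf$, or problems that combine hidden adversarial choices with observed random transitions.
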